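\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{nota}[thm]{Notation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\kap}{\tilde{\kappa}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title[Condition Number Estimates via Great Circles]{Condition Number
Estimates for Random Real Polynomial Systems: A Short Proof via Great Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
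Erg\"ur, Paouris, and Rojas bounded the tail of the real condition number of
a random polynomial system, square or over-determined, under sub-Gaussian and
small ball hypotheses. We give a short proof of their theorem, with a smaller
threshold and an explicit constant. It rests on one lemma about tubes around
great circles, used three times, and quotes only Bernstein's inequality for
trigonometric polynomials. We also show that their rate of decay for square
systems cannot be improved under these hypotheses.
\end{abstract}

\maketitle

\section{Introduction}
The precision and the running time needed to find the real roots of a
polynomial system depend on how close the system is to having a multiple real
root. Cucker's condition number \cite{cucker} measures this closeness
\cite{M2}. It is unbounded and hard to compute, so one asks how likely it is to
be large for a random system. We use the form given in \cite[Def.\ 2.2]{EPR},
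which also covers over-determined systems.

\begin{dfn}
Let $n\geq 2$ and $m\geq n-1$. Let $P=(p_1,\ldots,p_m)$ be a system of real
homogeneous polynomials in $n$ variables, of degrees $d_1,\ldots,d_m\geq 1$,
written as
\[ p_i(x)=\sum_{\abs{\alpha}=d_i}\sqrt{\tbinom{d_i}{\alpha}}\,
c_{i,\alpha}x^\alpha,\qquad C_i:=(c_{i,\alpha})_\alpha\in\R^{N_i},\qquad
N_i:=\tbinom{n+d_i-1}{d_i}. \]
Its {\em Weyl-Bombieri norm} is $\norm{P}_W:=(\sum_i\norm{C_i}_2^2)^{1/2}$.
With $\Delta:=\mathrm{diag}(\sqrt{d_1},\ldots,\sqrt{d_m})$, put
\[ L(P):=\min_{x,y\in S^{n-1},\ x\perp y}
\sqrt{\norm{P(x)}_2^2+\norm{\Delta^{-1}DP(x)y}_2^2}. \]
The {\em condition number} of $P$ is $\kap(P):=\norm{P}_W/L(P)$, or $\infty$
if $L(P)=0$. \dia
\end{dfn}

\subsection{From Gaussian Coefficients to General Ones}
For $m=n-1$ and independent standard Gaussian $c_{i,\alpha}$, Cucker, Krick,
Malajovich, and Wschebor \cite{M3} showed that $\Prob(\kap(P)\geq t)$ is
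$O(\sqrt{\log t}/t)$. Their proof depends on orthogonal invariance. Erg\"ur,
Paouris, and Rojas \cite{EPR} dispensed with invariance and worked in the
following model.

\begin{nota}\label{model}
A {\em random system} is one whose coefficient vectors $C_1,\ldots,C_m$ are
independent and satisfy, for some $K,c_0>0$, all unit vectors $b\in\R^{N_i}$,
and all $s>0$,
\begin{enumerate}
\item (Sub-Gaussian) \
$\Prob(\abs{\langle C_i,b\rangle}\geq s)\leq 2e^{-s^2/K^2}$;
\item (Small Ball) \ $\Prob(\abs{\langle C_i,b\rangle}\leq s)\leq c_0s$.
\end{enumerate}
The coordinates of each $C_i$ may be dependent. Throughout,
\[ d:=\max_i d_i,\quad N:=\sum_iN_i,\quad \ell:=m\log(ed),\quad
k:=m-n+\tfrac32,\quad a:=n-\tfrac32. \]
Thus $k,a\geq\frac12$ and $k+a=m$. \dia
\end{nota}

In this notation their main theorem reads as follows.

\begin{thm}\label{old} \cite[Thm.\ 3.9]{EPR}
There is a universal constant $C$ with the following property. Let $P$ be a
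random system, let $t\geq1$ and $\tau:=k\log t$, and put
\[ M:=\sqrt{\frac Nm}\,(Kc_0C)^{m/k}\left(3d^2\log(ed)\right)^{a/k}
n^{1/(2k)}\max\left\{d^6,\frac{n}{d^2}\right\}. \]
If $N\geq\ell$, then
\[ \Prob(\kap(P)\geq tM)\leq 3t^{-k}\cdot\begin{cases}
1&\text{if }\tau\leq\ell,\\
(\tau/\ell)^{a/2}&\text{if }\ell\leq\tau\leq N,\\
(\tau/N)^{m/2}(N/\ell)^{a/2}&\text{if }N\leq\tau.\end{cases} \]
If $N\leq\ell$, then
\[ \Prob(\kap(P)\geq tM)\leq 3t^{-k}\cdot\begin{cases}
1&\text{if }\tau\leq N,\\
(\tau/N)^{m/2}&\text{if }N\leq\tau.\end{cases} \]
\end{thm}

Our main result, Theorem \ref{main} in Section \ref{sub:main}, is a single
inequality that implies all five cases with $C=350$. It also yields the moment
bounds of \cite[Thm.\ 3.10]{EPR}. The centering hypothesis used in the proofs
of \cite{EPR} is not needed. For square systems we obtain the following.

\begin{cor}\label{square}
Let $P$ be a random system with $m=n-1$, and let
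\[ M_0=\sqrt{N/(n-1)}\,(350Kc_0d)^{2n-2}(\log(ed))^{n-3/2}. \]
Then $\E\log\kap(P)\leq 12+\log M_0$ and, for all $t\geq1$,
\[ \Prob(\kap(P)\geq tM_0)\leq 3t^{-1/2}
\max\left\{1,\frac{t}{(ed)^{2n-2}}\right\}^{\frac1{4\log(ed)}}. \]
\end{cor}

\noindent
The factor $d^{2n-2}$ here replaces $d^{4n-6}$ in \cite[Cor.\ 1.5]{EPR}. That
there was room in the dependence on $d$ was noted in \cite[Sec.\ 2.3]{CETC}.

The proof in \cite{EPR} treats $\norm{P}_W$, $L(P)$, and the supremum of $P$ on
the sphere by separate methods. It uses an extension of Kellogg's theorem to
systems, a discretization lemma, Hoeffding's inequality with two nets, a
tensorization lemma, a third-order Taylor expansion off the sphere, and a
comparison between the volumes of a cylinder and a shell. It ends by choosing
parameters in five ranges, subject to a side condition. The sequel \cite{EPR2}
follows the same route.

We never leave the sphere. There, a tube around an arc of a great circle has
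an exact measure, by Archimedes' theorem, and $P$ varies little on it, by
Bernstein's inequality (Lemma \ref{tube}). This one lemma controls all three
quantities. Placed at a near-multiple root, the tube bounds $L(P)$. Placed at a
maximum of $\norm{P}_2$, it bounds the supremum. Applied to the linear forms
$\langle C_i,\cdot\rangle$, it bounds $\norm{P}_W$. In each case we integrate
$e^{\pm c\norm{P}_2^2}$ over the sphere, and the expectation of the integrand
factors by independence. The estimates have no side conditions, so one choice
of parameters serves for all $t$.

Several of the ideas are older. Nguyen \cite[Sec.\ 2]{Ng} observed that a
near-multiple root makes $P$ small on a set of length $\eps$ and width
$\eps^2$, and combined this with the Fubini and Markov inequalities. This idea
drives the proof in \cite{EPR}, and we keep it, together with the division
into three events made there. Bounding a supremum through Bernstein's
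inequality and an exponential integral is the method of Salem and Zygmund
\cite{SZ}. The transform $\E e^{-c\xi^2}$ is the usual tool for tensorizing
small ball bounds \cite[Lemma 2.2]{RV}, and restriction to great circles goes
back to Kellogg \cite{kellogg}. Our contribution is to run the whole argument
through Lemma \ref{tube}.

For independent coefficients with bounded densities there is another approach,
based on Lipschitz properties of local condition numbers
\cite{CETC,TCT,LVTC}. It uses the joint anti-concentration of a polynomial and
its gradient, and gives tails of order $1/t$ up to logarithms. Such a bound is
false in the model of Notation \ref{model}: we show in Section \ref{sub:lower}
that the exponent $\frac12$ for square systems is optimal.

\section{Technical Background}
In this section $P$ is deterministic and $m\geq1$ is arbitrary. Let $\sigma$ be
the uniform probability measure on $S^{n-1}$, and let
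$\norm{P}_\infty:=\max_{x\in S^{n-1}}\norm{P(x)}_2$.

\begin{thm}[Bernstein; see {\cite[Ch.\ X, \S3]{Z}}]
A real trigonometric polynomial $g$ of degree at most $d$ satisfies
$\max\abs{g'}\leq d\max\abs{g}$. \qed
\end{thm}

For orthonormal $x,y\in\R^n$ let $f(\theta):=P(x\cos\theta+y\sin\theta)$. For
each unit vector $b\in\R^m$, the function $\langle b,f\rangle$ is a
trigonometric polynomial of degree at most $d$, bounded by $\norm{P}_\infty$.
Hence
\begin{equation}\label{bern}
\norm{f'(\theta)}_2\leq d\norm{P}_\infty\quad\text{and}\quad
\norm{f''(\theta)}_2\leq d^2\norm{P}_\infty\quad\text{for all }\theta.
\end{equation}
In particular $\norm{DP(x)y}_2\leq d\norm{P}_\infty$, and $P$ is
$d\norm{P}_\infty$-Lipschitz for the geodesic distance on $S^{n-1}$.

\begin{lem}\label{tube}
Let $x,y\in\R^n$ be orthonormal and let $0<\eps\leq1$. There is a set
$T\subset S^{n-1}$ with $\sigma(T)=\eps^{2n-3}/(\pi d^{n-1})$ such that
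\[ \norm{P(w)-P(x)}_2\leq\frac{\eps}{d}\norm{DP(x)y}_2+3\eps^2\norm{P}_\infty
\quad\text{for all }w\in T. \]
\end{lem}

\begin{proof}
Put $x_\theta:=x\cos\theta+y\sin\theta$. Almost every $w\in S^{n-1}$ can be
written uniquely as
\[ w=rx_\theta+z,\qquad r:=\sqrt{1-\norm{z}_2^2}, \]
with $\theta\in(-\pi,\pi]$ and $z$ in the open unit ball of $\{x,y\}^\perp$.
(If $n=2$ then $z=0$.) Under $\sigma$, the coordinates $\theta$ and $z$ are
independent and uniform. This is Archimedes' hat-box theorem: $\partial_\theta
w$ has length $r$ and is orthogonal to the derivatives of $w$ in $z$, whose
Gram matrix $I+zz^\top/r^2$ has determinant $1/r^2$, so the area element is
$d\theta\,dz$. The tube
\[ T:=\{w\;:\;\abs{\theta}\leq\eps/d,\ \norm{z}_2<\eps^2/d\} \]
therefore has measure $\frac{\eps}{\pi d}(\eps^2/d)^{n-2}$, as required.

Let $w\in T$. By Taylor's formula and \eqref{bern},
\[ \norm{P(x_\theta)-P(x)}_2\leq\frac\eps d\norm{DP(x)y}_2
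+\frac{\eps^2}{2}\norm{P}_\infty. \]
The geodesic distance from $x_\theta$ to $w$ is
$\arcsin\norm{z}_2\leq\pi\eps^2/(2d)$, so
$\norm{P(w)-P(x_\theta)}_2\leq\frac\pi2\eps^2\norm{P}_\infty$. Add the two
bounds.
\end{proof}

\section{Condition Numbers of Random Systems}
\subsection{Randomness at a Single Point}
From now on $P$ is a random system. We need to know only two things about it.

\begin{lem}\label{laplace}
For every $s>0$,
\[ \E\int e^{\norm{P(w)}_2^2/(3K^2)}\,d\sigma(w)\leq2^m\quad\text{and}\quad
\E\int e^{-\norm{P(w)}_2^2/s^2}\,d\sigma(w)\leq(c_0s)^m. \]
\end{lem}

\begin{proof}
Fix $w\in S^{n-1}$. Then $p_i(w)$ is the inner product of $C_i$ with
$\bigl(\binom{d_i}{\alpha}^{1/2}w^\alpha\bigr)_\alpha$, which is a unit vector
by the multinomial theorem. The two assumptions give, respectively,
\begin{align*}
\E e^{p_i(w)^2/(3K^2)}&=1+\int_1^\infty\Prob\left(p_i(w)^2>3K^2\log u\right)du
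\leq1+\int_1^\infty2u^{-3}\,du=2,\\
\E e^{-p_i(w)^2/s^2}&=\int_0^\infty e^{-u}\,
\Prob\left(\abs{p_i(w)}\leq s\sqrt u\right)du\leq c_0s\,\Gamma(3/2)\leq c_0s.
\end{align*}
Multiply over $i$, using independence, and integrate over $w$.
\end{proof}

\subsection{The Sub-Gaussian Assumption and the Two Norms}

\begin{lem}\label{norms}
We have $\E e^{\norm{P}_\infty^2/(12K^2)}\leq e^{4\ell}$ and
$\E e^{\norm{P}_W^2/(12K^2)}\leq e^{4N}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{tube} with $\eps=\frac14$, a point $x$ where
$\norm{P(x)}_2=\norm{P}_\infty$, and any unit vector $y\perp x$. Then
$\sigma(T)\geq(16d)^{1-n}$, and on $T$ we have
$\norm{P(w)}_2\geq(1-\frac14-\frac3{16})\norm{P}_\infty
\geq\frac12\norm{P}_\infty$. Thus
\[ e^{\norm{P}_\infty^2/(12K^2)}\leq(16d)^{n-1}
\int e^{\norm{P(w)}_2^2/(3K^2)}\,d\sigma(w), \]
and Lemma \ref{laplace} gives
\begin{equation}\label{sup}
\E e^{\norm{P}_\infty^2/(12K^2)}\leq2^m(16d)^{n-1}.
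\end{equation}
Since $n-1\leq m$, this is at most $(32d)^m\leq e^{4\ell}$.

The proof of \eqref{sup} did not use $m\geq n-1$. So \eqref{sup} applies to the
single linear form $\langle C_i,\cdot\rangle$ in $N_i\geq2$ variables, whose
supremum on the sphere is $\norm{C_i}_2$. We get
$\E e^{\norm{C_i}_2^2/(12K^2)}\leq2\cdot16^{N_i-1}\leq e^{4N_i}$. Multiply over
$i$.
\end{proof}

\subsection{The Small Ball Assumption and $L(P)$}

\begin{lem}\label{small}
For all $\lambda,\gamma>0$,
\[ \Prob\left(L(P)\leq\lambda\text{ and }\norm{P}_\infty\leq\gamma\right)
\leq\pi d^{n-1}\left(\frac{5ec_0}{\sqrt m}\right)^m\lambda^k\gamma^a. \]
\end{lem}

\begin{proof}
Put $\beta:=\min\{\lambda,\gamma\}$ and $s:=5\beta/\sqrt m$. Suppose the event
occurs, and let $x,y$ attain $L(P)$. By the definition of $L(P)$ and by
\eqref{bern}, we have $\norm{P(x)}_2\leq\beta$ and $\norm{DP(x)y}_2\leq d\beta$.
Lemma \ref{tube} with $\eps=\sqrt{\beta/\gamma}$ gives
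$\norm{P(w)}_2\leq\beta+\beta+3\beta=s\sqrt m$ on $T$. Hence
\[ \int e^{-\norm{P(w)}_2^2/s^2}\,d\sigma(w)\geq e^{-m}\sigma(T)
=\frac{e^{-m}(\beta/\gamma)^a}{\pi d^{n-1}}. \]
By Markov's inequality and Lemma \ref{laplace}, this has probability at most
\[ \pi d^{n-1}e^m(\gamma/\beta)^a(c_0s)^m
=\pi d^{n-1}(5ec_0/\sqrt m)^m\beta^k\gamma^a. \]
Finally, $\beta\leq\lambda$.
\end{proof}

\subsection{The Main Theorem and its Consequences}\label{sub:main}

\begin{thm}\label{main}
Let $P$ be a random system, and put
\begin{align*}
M_0&:=\sqrt{\frac Nm}\left((350Kc_0)^m\,d^{n-1}(\log(ed))^{a/2}\right)^{1/k},\\
\Phi(\tau)&:=\max\{1,\tau/N\}^{k/2}\max\{1,\tau/\ell\}^{a/2}.
\end{align*}
Then $\Prob(\kap(P)\geq tM_0)\leq3t^{-k}\,\Phi(k\log t)$ for all $t\geq1$.
\end{thm}

\begin{proof}
Set $\tau:=k\log t$ and
\[ \omega:=8K\sqrt{\max\{N,\tau\}},\qquad
\gamma:=8K\sqrt{\max\{\ell,\tau\}},\qquad\lambda:=\frac{\omega}{tM_0}. \]
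If $\kap(P)\geq tM_0$, then $\norm{P}_W>\omega$, or $\norm{P}_\infty>\gamma$,
or the event of Lemma \ref{small} occurs. Since $\omega^2/(12K^2)\geq4N+\tau$
and $\gamma^2/(12K^2)\geq4\ell+\tau$, Lemma \ref{norms} and Markov's inequality
bound each of the first two probabilities by $e^{-\tau}=t^{-k}$. Since
$\omega^k\gamma^a=(8K)^mN^{k/2}\ell^{a/2}\Phi(\tau)$, the third is at most
\[ \frac{\pi(40eKc_0)^m\,d^{n-1}(N/m)^{k/2}(\log(ed))^{a/2}}{M_0^k}\;
t^{-k}\Phi(\tau)\leq t^{-k}\Phi(\tau), \]
because $40e\pi<350$. As $\Phi\geq1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{old}]
Comparing the definitions of $M_0$ and $M$ gives
\begin{equation}\label{ratio}
(M_0/M)^k\leq(350/C)^m\,d^{\,2-n-6k},
\end{equation}
so $M_0\leq M$ for $C\geq350$. If $N\geq\ell$, the three listed factors are
exactly the values of $\Phi(\tau)$. If $N\leq\ell$, then
$\Phi(\tau)\leq\max\{1,\tau/N\}^{m/2}$.
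\end{proof}

This completes the new proof. The moments follow by one integration.

\begin{cor}\label{moments}
Let $M$ be any number with $M\geq M_0$, and put $\rho:=(M_0/M)^{k/2}$. Then
$\E\log\kap(P)\leq\log M+6\rho/k$. For $0<q<k$ and $\eta:=1-q/k$,
\[ \E\,\kap(P)^q\leq M^q(1+R),\quad\text{where}\quad
R:=\frac{6\rho q}{k-q}\,\Phi(m/\eta). \]
\end{cor}

\begin{proof}
For $0<\eta\leq1$ and $\tau\geq0$ we have
$\Phi(\tau)\leq\Phi(m/\eta)\max\{1,\eta\tau/m\}^{m/2}
\leq\Phi(m/\eta)e^{\eta\tau/2}$. Let $Y:=k\log(\kap(P)/M)$. Theorem \ref{main}
with $t^k=e^\tau/\rho^2$ then gives
\[ \Prob(Y\geq\tau)\leq3\rho\,\Phi(m/\eta)\,e^{-(1-\eta/2)\tau}
\quad\text{for }\tau\geq0. \]
Taking $\eta=1$, where $\Phi(m)=1$, and integrating gives $\E Y\leq6\rho$.
Taking $\eta=1-q/k$ gives
$\E e^{qY/k}\leq1+\frac qk\int_0^\infty e^{q\tau/k}\,\Prob(Y\geq\tau)\,d\tau
\leq1+R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{square}]
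Here $k=\frac12$ and $N\geq\binom{n+d-1}{d}\geq(n-1)d\geq\ell$. So
$\Phi(\tau)=1$ for $\tau\leq\ell$, while
$\Phi(\tau)\leq(\tau/\ell)^{m/2}\leq e^{(\tau-\ell)/(2\log(ed))}$ for
$\tau\geq\ell$. Apply Theorem \ref{main}, and Corollary \ref{moments} with
$M=M_0$.
\end{proof}

\begin{rem}
We check that Corollary \ref{moments} contains \cite[Thm.\ 3.10]{EPR}. Take $M$
as in Theorem \ref{old}. For a large enough universal $C$, \eqref{ratio} gives
$6\rho\leq\frac16(2e)^{-m}d^{1-n/2-3k}$, and so $\E\log\kap(P)\leq1+\log M$.
The moment bound in \cite{EPR} has, in place of $R$, the quantity
$\frac q{k+1/2-q}+\delta_1+\delta_2$ if $N\geq\ell$, and
$\frac q{k-q}+\delta_2$ if $N\leq\ell$, where
\[ \delta_1=\frac{q\sqrt{\pi n}}{k\,\eta^{n/2}}
\left(\frac a{2e\ell}\right)^{a/2},\qquad
\delta_2=\frac{q\sqrt{\pi m}\,e^{-m/2}(m/N)^{k/2}}
{(k-q)\,\eta^{m/2}(\log(ed))^{n/2-1}}. \]
One of these terms always dominates $R$.
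\begin{itemize}
\item If $m/\eta\leq\ell$, then $1/\eta\leq d$ and $\Phi(m/\eta)\leq d^{k/2}$.
So $R\leq\frac q{2k}\leq\frac q{k+1/2-q}$.
\item If $\ell\leq m/\eta\leq N$, then $\Phi(m/\eta)=(m/(\eta\ell))^{a/2}$.
Since $\eta^{-1/4}\leq(N/m)^{1/4}\leq(2d)^{(n-1)/4}$ and
$(2em/a)^{a/2}\leq e^m$, we get $R\leq\delta_1$.
\item If $m/\eta\geq\max\{N,\ell\}$, then
$\Phi(m/\eta)=(m/N)^{k/2}\eta^{-m/2}(\log(ed))^{-a/2}$. So $R\leq\delta_2$.
\end{itemize}
The special ranges of $q$ listed in that theorem all satisfy
$m/\eta\leq e\min\{N,\ell\}$. There $\Phi(m/\eta)\leq e^{m/2}$, so
$1+R\leq1+\frac1{6\eta}$. This is at most $3\ell/n$, and at most $4$ when
$q\leq k/2$, which are the bounds stated there. \dia
\end{rem}

\subsection{On the Optimality of the Exponent}\label{sub:lower}
For square systems Theorem \ref{old} decays like $t^{-1/2}$, up to logarithms,
whereas the Gaussian bound of \cite{M3} decays like $t^{-1}$. The difference
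comes from the model and not from the proof.

\begin{lem}
For every $n\geq2$ there is a centered random system of $n-1$ polynomials, of
degrees $(2,1,\ldots,1)$, such that $\Prob(\kap(P)\geq t)\geq\frac2\pi t^{-1/2}$
for all $t\geq1$.
\end{lem}

\begin{proof}
Let $g_1,g_2$ be independent standard Gaussian vectors in $\R^n$, each
conditioned to lie in the unit ball. Put $A:=g_1g_1^\top+g_2g_2^\top$ and
$p_1(x):=\pm x^\top Ax$, with an independent uniform sign. Let
$p_2,\ldots,p_{n-1}$ be standard Gaussian linear forms, independent of each
other and of $p_1$.

Only $C_1$ needs to be checked against Notation \ref{model}. It is symmetric
and bounded, hence centered and sub-Gaussian. For a unit vector $b$ we have
$\langle C_1,b\rangle=\pm\mathrm{tr}(BA)$, where $B$ is a symmetric matrix of
Frobenius norm $1$. Before conditioning, $\mathrm{tr}(BA)=\sum_j\nu_j\xi_j$,
where the $\nu_j$ are the eigenvalues of $B$ and the $\xi_j$ are independent
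$\chi^2$ variables with two degrees of freedom. Each $\xi_j$ has density at
most $\frac12$, and some $\abs{\nu_j}\geq n^{-1/2}$, so the sum has density at
most $\sqrt n/2$. Conditioning multiplies probabilities by at most a constant
depending on $n$. So the Small Ball assumption holds.

Almost surely the common kernel $V$ of $p_2,\ldots,p_{n-1}$ is a plane. Let
$h_1,h_2$ be the orthogonal projections of $g_1,g_2$ onto $V$. By rotation
invariance, the angle $\psi$ between them is uniform on $[0,\pi]$. Let
$\mu_1\geq\mu_2$ be the eigenvalues of $h_1h_1^\top+h_2h_2^\top$ on $V$, with
orthonormal eigenvectors $y$ and $x$ respectively. Then $DP(x)y=0$ and
$\norm{P(x)}_2=\mu_2$, while $\norm{P}_W\geq\abs{p_1(y)}=\mu_1$. Also
$\mu_1\geq\max_i\norm{h_i}_2^2$ and
$\mu_1\mu_2=\norm{h_1}_2^2\norm{h_2}_2^2\sin^2\psi$. Hence
$\kap(P)\geq\mu_1/\mu_2\geq1/\sin^2\psi$, and
$\Prob(\kap(P)\geq t)\geq\frac2\pi\arcsin(t^{-1/2})\geq\frac2\pi t^{-1/2}$.
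\end{proof}

\end{document}
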